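\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
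\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\IHom}{IHom}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modu}{mod}
\newcommand{\kk}{\mathbb C}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\etc}{{\check\eta}}
\newcommand{\dc}{{\check d}}
\newcommand{\fc}{\check f}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Tan}{\mathrm T}

\begin{document}
\title[Saturation, general images, and extremal ranks]{Saturation, General Images, and Extremal Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schofield's formula, and hence saturation, for general presentations over every $\tau_2$-finite algebra of global dimension at most two. The same holds over truncated Jacobian algebras of Jacobi-finite potentials and over piecewise hereditary algebras. For these algebras, this answers the question of Bobi\'nski and Schr\"oer on the additivity of presentations of maximal rank. The proof uses a formula, valid over any finite-dimensional algebra, for a generic Hom dimension in terms of the image of a general homomorphism. We also disprove Fei's conjecture that every pair of weights can be mutated to a pair of completely extremal rank.
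\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsection{Schofield's formula and saturation}
Schofield computed the dimension of the Hom space between two general representations of a quiver as a maximum over subrepresentations \cite[Theorem 5.4]{Sch}. Derksen and Weyman used this to prove saturation for semi-invariants of quivers, and with it for Littlewood--Richardson coefficients \cite{DW}.

For an algebra with relations, general representations are replaced by general presentations \cite{DF}. Let $M$ be the cokernel of a general projective presentation of weight $\delta$, and let $N$ be the kernel of a general injective presentation of coweight $\etc$. Write $\hom(\delta,\etc)$ for $\dim\Hom(M,N)$. The analogue of Schofield's formula is the \emph{generic pairing}
\begin{equation}\label{eq:pairing}
\max_{L\subseteq N}\pair{\delta}{\dv L}=\hom(\delta,\etc)=\max_{M\twoheadrightarrow L}\pair{\etc}{\dv L}.
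\end{equation}
Extending work of Crawley-Boevey \cite{CB}, Fei proved the first equality after replacing $\delta$ by a multiple, and the second after replacing $\etc$ by a multiple \cite[Theorem 3.6]{FeiTrop}. The saturation problem is to remove the multiple.

The case $N=DA$ is the question of Bobi\'nski and Schr\"oer \cite[Question 1.1]{BS}. If $r(P_1,P_0)$ is the maximal rank of a map between the projective modules $P_1$ and $P_0$, when does
\begin{equation}\label{eq:additive}
r(P_1^{\oplus m},P_0^{\oplus m})=m\cdot r(P_1,P_0)
\end{equation}
hold for all $m$?

Beyond path algebras, \eqref{eq:pairing} is known for mutation-acyclic Jacobian algebras \cite[Section 3]{FeiTrop}. For tame algebras it follows from \cite[Theorem 3.6]{FeiTrop} and \cite{PY}. The identity \eqref{eq:additive} is proved in \cite{BS} for tame algebras, for $\tau$-tilting finite algebras, and for algebras whose $\tau$-regular modules have projective dimension at most one. It fails for a wild algebra of global dimension two \cite[Section 4.4]{BS}. We show that the finiteness condition underlying Amiot's cluster categories \cite{Ami} excludes every such failure.

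\begin{thmA}[Theorem~\ref{thm:saturation}, Corollaries~\ref{cor:additive} and~\ref{cor:semi}]
Let $A$ be one of the following:
\begin{enumerate}
\item a $\tau_2$-finite algebra of global dimension at most two;
\item the truncated Jacobian algebra of a Jacobi-finite quiver with potential and a cut;
\item a piecewise hereditary algebra.
\end{enumerate}
Then \eqref{eq:pairing} holds for all $\delta$ and $\etc$, and
\[ \hom(a\delta,b\etc)=ab\,\hom(\delta,\etc)\qquad(a,b\geq1). \]
The identity \eqref{eq:additive} holds for all projective $A$-modules. On every $\tau$-regular or $\tau^-$-regular component, the semigroup of weights of semi-invariants is saturated.
\end{thmA}

Class (1) contains the $2$-representation-finite algebras. It also contains $\kk Q\otimes\kk Q'$ for $Q$ Dynkin and $Q'$ any acyclic quiver, and so the commutative grids of all sizes. The finiteness condition cannot be dropped: the tensor square of the Kronecker algebra violates \eqref{eq:additive}; see Example~\ref{ex:kronecker}.

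\subsection{General images}
Schofield's proof counts homomorphisms according to their images. Let $V$ be the image of a general homomorphism $M\to N$. We call $V$ a \emph{general image}, and its dimension vector the \emph{general rank} $\rank(\delta,\etc)$. A module is \emph{smooth} if it is a smooth point of its module scheme. Fei asked for a version of Schofield's count in the presence of relations \cite[Introduction]{FeiRank}. The following version holds over every finite-dimensional algebra.

\begin{thmB}[Theorems~\ref{thm:image} and~\ref{thm:criterion}]
A general image $V$ is smooth. With $\gamma=\dv V$,
\[ \hom(\delta,\etc)=\pair{\delta+\etc}{\gamma}-\hom(V,V)+\ext^1(V,V). \]
For $m\geq1$, the module $V^{\oplus m}$ is smooth if and only if
\[ \hom(m\delta,m\etc)=m^2\hom(\delta,\etc)\quad\text{and}\quad\rank(m\delta,m\etc)=m\gamma. \]
\end{thmB}

The last assertion is a two-sided counterpart of \cite[Lemma 3.1]{BS}. It reduces Theorem A to the smoothness of $V^{\oplus m}$. We do not need $\Ext^2(V,V)$ to vanish. Instead, we filter $V$ so that the deformations preserving the filtration are unobstructed. Dr\'ezet and Le Potier used Harder--Narasimhan filtrations of sheaves on $\mathbb P^2$ in a similar way \cite{DLP}. In our setting the filtration comes from the nilpotence of $\tau_2$.

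\subsection{Extremal ranks}
The generic pairing is conjectured for the Jacobian algebra of every nondegenerate Jacobi-finite quiver with potential \cite{FeiRank}. We do not prove that conjecture. Corollary~\ref{cor:jacobian} establishes it for the pairs whose general images, after some mutations, are annihilated by a cut.

A pair of weights has \emph{completely extremal rank} if a general homomorphism between their general representations is zero, injective, or surjective. Fei conjectured that every pair acquires this property after a sequence of mutations \cite[Conjecture 1.3]{FeiRank}, and showed that his mutation formula for general ranks would follow. This conjecture is false.

\begin{thmC}[Theorem~\ref{thm:extremal}]
There are a connected acyclic quiver with five vertices and a pair of weights that does not have completely extremal rank after any sequence of mutations.
\end{thmC}

\subsection{Conventions and notation}
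Algebras are basic and finite-dimensional over $\kk$, with primitive idempotents $e_i$. Modules are finite-dimensional right modules, and $V(i)=Ve_i$. We write $D=\Hom_\kk(-,\kk)$, $P_i=e_iA$, and $I_i=D(Ae_i)$. Paths are composed from left to right, and an arrow $a$ goes from $ta$ to $ha$. The bracket $\pair{-}{-}$ is the dot product. Lowercase $\hom$ and $\ext$ denote dimensions.

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule Symbol & Meaning\\\midrule
$\rep_\gamma(A)$, $G_\gamma$ & Module scheme and its base change group.\\
$\PHom(\delta)$, $\IHom(\etc)$ & Spaces of projective and injective presentations.\\
$\cB$, $\cB^\circ$ & Their product, and its open set of minimal Hom dimension.\\
$\cH$, $\cX_\gamma$ & Schemes of homomorphisms and of their factorizations.\\
$f_N$, $\fc_M$ & Tropical $F$-polynomial and its dual.\\
$\pp_F$ & Linear endomorphisms preserving a flag $F$.\\
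\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:prelim} contains the background. Section~\ref{sec:images} proves Theorem B. The filtrations are constructed in Section~\ref{sec:filtrations} and applied in Section~\ref{sec:saturation}. Section~\ref{sec:extremal} gives the counterexample and is independent of Sections~\ref{sec:images}--\ref{sec:saturation}. Section~\ref{sec:outlook} lists what remains open.

\section{Preliminaries on general presentations}\label{sec:prelim}

\subsection{Module schemes}
For a dimension vector $\gamma$, let $\rep_\gamma(A)$ be the scheme of $A$-module structures on $\bigoplus_i\kk^{\gamma(i)}$ in which $e_i$ acts as the $i$-th projection. It need not be reduced. The group $G_\gamma=\prod_i\GL_{\gamma(i)}$ acts on it by base change. By Voigt's lemma \cite{Gab},
\begin{equation}\label{eq:voigt}
\dim\Tan_V\rep_\gamma(A)=\dim G_\gamma-\hom(V,V)+\ext^1(V,V).
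\end{equation}
All schemes below are of finite type over $\kk$, and all points are closed.

\begin{lemma}\label{lem:submersion}
Let $u:X\to Y$ be a morphism. If $X$ is smooth at $x$ and the differential $\Tan_xX\to\Tan_{u(x)}Y$ is surjective, then $Y$ is smooth at $u(x)$, and $u$ is smooth at $x$.
\end{lemma}
\begin{proof}
Choose a smooth locally closed subvariety through $x$ whose tangent space maps bijectively to $\Tan_{u(x)}Y$. The restriction of $u$ to it is unramified at $x$, hence quasi-finite near $x$. So $\dim_{u(x)}Y\geq\dim\Tan_{u(x)}Y$, and $Y$ is smooth at $u(x)$. The second assertion is now the Jacobian criterion.
\end{proof}

\subsection{General values}
For an integral vector $\delta$, write $\delta=\delta_+-\delta_-$ with $\delta_\pm\geq0$ of disjoint supports. Given a weight $\delta$ and a coweight $\etc$, put
\[ P_\pm=\bigoplus_iP_i^{\oplus\delta_\pm(i)},\qquad I_\pm=\bigoplus_iI_i^{\oplus\etc_\pm(i)}, \]
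and
\[ \PHom(\delta)=\Hom(P_-,P_+),\quad\IHom(\etc)=\Hom(I_+,I_-),\quad\cB=\PHom(\delta)\times\IHom(\etc). \]
Adding a common summand to $P_-$ and $P_+$ does not change the general cokernel \cite{DF}. The general cokernels of a given weight are dense in an irreducible component of a module variety. The components so obtained are the \emph{$\tau$-regular} ones \cite{Pla13,BS}. General kernels give the \emph{$\tau^-$-regular} components.

For $(d,\dc)\in\cB$, set $M=\coker d$ and $N=\ker\dc$. Then
\begin{equation}\label{eq:hom-kernel}
\Hom(M,N)=\{\varphi\in\Hom(P_+,I_+):\varphi d=0,\ \dc\varphi=0\}.
\end{equation}
The dimension of this space attains its minimum $\hom(\delta,\etc)$ on a dense open set $\cB^\circ\subseteq\cB$. For fixed modules $N$ and $M$, the minima $\hom(\delta,N)$ and $\hom(M,\etc)$ are defined by varying only one presentation. Taking direct sums of presentations gives
\begin{equation}\label{eq:subadditive}
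\hom(a\delta,b\etc)\leq ab\,\hom(\delta,\etc)\qquad(a,b\geq1).
\end{equation}

\begin{definition}
The pair $(\delta,\etc)$ is \emph{saturated} if \eqref{eq:subadditive} is an equality for all $a,b\geq1$.
\end{definition}

\subsection{Tropical \texorpdfstring{$F$}{F}-polynomials}
Denote the two maxima in \eqref{eq:pairing} by $f_N(\delta)$ and $\fc_M(\etc)$. They are defined for arbitrary modules.

\begin{theorem}[{\cite[Lemma 3.5 and Theorem 3.6]{FeiTrop}}]\label{thm:fei}
For every module $N$ and weight $\delta$, we have $f_N(\delta)\leq\hom(\delta,N)$, and $f_N(n\delta)=\hom(n\delta,N)$ for some $n\geq1$. The dual statements hold for $\fc_M(\etc)$ and $\hom(M,\etc)$.
\end{theorem}

The link between saturation and the generic pairing is due to Fei \cite{FeiRank}. We need it in the following form.

\begin{lemma}\label{lem:diagonal}
If $\hom(m\delta,m\etc)=m^2\hom(\delta,\etc)$ for all $m\geq1$, then $(\delta,\etc)$ is saturated. For a saturated pair, \eqref{eq:pairing} holds at every point of $\cB^\circ$.
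\end{lemma}
\begin{proof}
Put $h=\hom(\delta,\etc)$. Two applications of \eqref{eq:subadditive} give
\[ a^2b^2h=\hom(ab\delta,ab\etc)\leq ab\,\hom(a\delta,b\etc)\leq a^2b^2h, \]
which proves the first assertion. At a point of $\cB^\circ$ we have $\hom(\delta,N)=h$, so $f_N(\delta)\leq h$. With $n$ as in Theorem~\ref{thm:fei},
\[ nf_N(\delta)=\hom(n\delta,N)\geq\hom(n\delta,\etc)=nh. \]
Hence $f_N(\delta)=h$. The proof for $\fc_M(\etc)$ is dual.
\end{proof}

\section{General images}\label{sec:images}
In this section $A$ is arbitrary. Fix $(\delta,\etc)$ and put $h=\hom(\delta,\etc)$.

\subsection{The factorization scheme}
Let $\cH\subseteq\cB\times\Hom(P_+,I_+)$ be the closed subscheme defined by the equations in \eqref{eq:hom-kernel}. Over $\cB^\circ$, these linear equations in $\varphi$ have constant rank. So $\cH|_{\cB^\circ}$ is a vector bundle of rank $h$, and in particular it is smooth and irreducible. The ranks of the maps $\varphi(i)$ attain their maxima on this bundle simultaneously, on a dense open subset $\cH^\circ$.

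\begin{definition}
A \emph{general image} for $(\delta,\etc)$ is a module isomorphic to the image of $\varphi$ for some $(d,\dc,\varphi)\in\cH^\circ$. The common dimension vector of the general images is $\rank(\delta,\etc)$.
\end{definition}

For a dimension vector $\gamma$, let $\cX_\gamma$ be the scheme of tuples $(V,p,\iota,d,\dc)$ forming a diagram of $A$-linear maps
\[ P_-\xrightarrow{\ d\ }P_+\xrightarrow{\ p\ }V\xrightarrow{\ \iota\ }I_+\xrightarrow{\ \dc\ }I_-. \]
Here $V\in\rep_\gamma(A)$, the map $p$ is surjective, $\iota$ is injective, and $pd=0=\dc\iota$. This is a two-sided version of the incidence varieties in \cite{Sch} and \cite[Section 2]{DF}. There are projections
\[ \cB\xleftarrow{\ \pi\ }\cX_\gamma\xrightarrow{\ q\ }\rep_\gamma(A). \]

\begin{lemma}\label{lem:q-smooth}
The morphism $q$ is smooth of relative dimension $\dim\cB+\pair{\delta+\etc}{\gamma}$.
\end{lemma}
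\begin{proof}
The identifications $\Hom(P_i,V)=V(i)$ and $\Hom(V,I_i)=V(i)^*$ hold for families over any base. So the pairs of $A$-linear maps $(p,\iota)$ form a vector bundle of rank $\pair{\delta_++\etc_+}{\gamma}$ over $\rep_\gamma(A)$. Surjectivity of $p$ and injectivity of $\iota$ are open conditions. Over this open subscheme, consider the map of vector bundles
\[ \cB\longrightarrow\Hom(P_-,V)\oplus\Hom(V,I_-),\qquad(d,\dc)\longmapsto(pd,\dc\iota). \]
It is surjective on every fibre, because $P_-$ is projective and $I_-$ is injective. Its kernel is therefore a subbundle of corank $\pair{\delta_-+\etc_-}{\gamma}$. The total space of this kernel is $\cX_\gamma$.
\end{proof}

Let $\cH_\gamma\subseteq\cH$ be the locally closed determinantal subscheme on which each $\varphi(i)$ has rank exactly $\gamma(i)$. On $\cH_\gamma$, the image of $\varphi$ is a vector bundle of $A$-modules. A factorization $\varphi=\iota p$ is the same as a graded frame of this bundle. Hence
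\begin{equation}\label{eq:frames}
\cX_\gamma\longrightarrow\cH_\gamma,\qquad(V,p,\iota,d,\dc)\longmapsto(d,\dc,\iota p),
\end{equation}
is a principal $G_\gamma$-bundle.

Now take $\gamma=\rank(\delta,\etc)$. Since $\cH^\circ$ is reduced and $\varphi$ has constant rank on it, $\cH^\circ$ is an open subscheme of $\cH_\gamma$. Let $\cX^\circ$ be its inverse image in $\cX_\gamma$. It is open and irreducible, and
\begin{equation}\label{eq:pi-smooth}
\pi:\cX^\circ\longrightarrow\cB\quad\text{is smooth of relative dimension }h+\dim G_\gamma.
\end{equation}

\begin{theorem}\label{thm:image}
The general images for $(\delta,\etc)$ form a smooth, irreducible, $G_\gamma$-stable open subscheme of $\rep_\gamma(A)$. Each general image $V$ satisfies
\begin{equation}\label{eq:image}
\hom(\delta,\etc)=\pair{\delta+\etc}{\gamma}-\hom(V,V)+\ext^1(V,V).
\end{equation}
\end{theorem}
\begin{proof}
The general images are the points of $q(\cX^\circ)$. This set is irreducible and $G_\gamma$-stable. It is open because $q$ is smooth. It is smooth because $\cX^\circ$ is smooth, by \eqref{eq:pi-smooth}, and smoothness descends along a smooth surjection. Computing $\dim\cX^\circ$ through $\pi$ and through $q$ gives
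\[ \dim\cB+h+\dim G_\gamma=\dim\Tan_V\rep_\gamma(A)+\dim\cB+\pair{\delta+\etc}{\gamma}. \]
Substitute \eqref{eq:voigt}.
\end{proof}

\begin{remark}
Let $A=\kk Q$, with Euler form $\chi$, and let $M,N$ have dimension vectors $\alpha,\beta$. Then \eqref{eq:image} reads $\hom(\alpha,\beta)=\chi(\alpha,\gamma)+\chi(\gamma,\beta)-\chi(\gamma,\gamma)$. This is Schofield's identity $\ext(\alpha,\beta)=-\chi(\alpha-\gamma,\beta-\gamma)$.
\end{remark}

\subsection{Direct sums of copies}
We attach a superscript $(m)$ to the objects defined by the pair $(m\delta,m\etc)$. A point $x\in\cX_\gamma$ gives a point $x^{\oplus m}\in\cX^{(m)}_{m\gamma}$, all of whose entries are block-scalar $m\times m$ matrices.

\begin{lemma}\label{lem:blocks}
There are identifications
\[ \Tan_{x^{\oplus m}}\cX^{(m)}_{m\gamma}=\Tan_x\cX_\gamma\otimes\Mat_m(\kk),\qquad\cB^{(m)}=\cB\otimes\Mat_m(\kk). \]
Under them, the differential of $\pi^{(m)}$ at $x^{\oplus m}$ is the differential of $\pi$ at $x$ tensored with the identity.
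\end{lemma}
\begin{proof}
A tangent vector at $x^{\oplus m}$ is a tuple of $m\times m$ block matrices satisfying the linearized equations, such as $\dot p\,d^{\oplus m}+p^{\oplus m}\dot d=0$. The same holds for the module axioms and for the $A$-linearity of $p$ and $\iota$. In each term of a linearized equation, every factor other than the unknown is block-scalar. So the tuple satisfies these equations exactly when each of its $m^2$ blocks satisfies the linearized equations at $x$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $V$ be a general image for $(\delta,\etc)$, with $\dv V=\gamma$, and let $m\geq1$. The following are equivalent:
\begin{enumerate}
\item $V^{\oplus m}$ is smooth;
\item $\hom(m\delta,m\etc)=m^2h$ and $\rank(m\delta,m\etc)=m\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $x\in\cX^\circ$ over $V$. If (2) holds, then the image of $x^{\oplus m}$ in $\cH^{(m)}$ has minimal Hom dimension and general rank. So $V^{\oplus m}$ is a general image for $(m\delta,m\etc)$, and it is smooth by Theorem~\ref{thm:image}.

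Assume (1). By Lemma~\ref{lem:q-smooth}, the scheme $\cX^{(m)}_{m\gamma}$ is smooth at $x^{\oplus m}$. By \eqref{eq:pi-smooth} and Lemma~\ref{lem:blocks}, the differential of $\pi^{(m)}$ at this point is surjective, with kernel of dimension
\[ m^2(h+\dim G_\gamma)=m^2h+\dim G_{m\gamma}. \]
So $\pi^{(m)}$ is smooth of this relative dimension on a neighbourhood of $x^{\oplus m}$. The image of the neighbourhood is open in $\cB^{(m)}$. It therefore meets the image of $(\cH^{(m)})^\circ$, which is open and dense.

Let $M',N'$ be the modules at a point of the intersection. By \eqref{eq:frames}, the maps of rank $m\gamma$ form a subset of $\Hom(M',N')$ of dimension at least $m^2h$. On the other hand, \eqref{eq:subadditive} gives
\[ \hom(M',N')=\hom(m\delta,m\etc)\leq m^2h. \]
Hence equality holds, and the maps of rank $m\gamma$ are dense in $\Hom(M',N')$. The maps of general rank form a nonempty open subset of this space, so the general rank is $m\gamma$.
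\end{proof}

\section{Unobstructed filtrations}\label{sec:filtrations}

\subsection{Deformations that preserve a flag}
\begin{definition}\label{def:unobstructed}
Let $V=V^0\supseteq V^1\supseteq\cdots\supseteq V^r=0$ be a filtration by submodules, with factors $V_a=V^{a-1}/V^a$. It is \emph{unobstructed} if
\[ \Ext^2(V_a,V_b)=0\qquad\text{for all }a\leq b. \]
We say that $A$ \emph{has unobstructed filtrations} if every $A$-module admits one.
\end{definition}

No condition is imposed on $\Ext^2(V_a,V_b)$ for $a>b$. Zero factors may be omitted.

Let $F$ be a flag of graded subspaces of $\bigoplus_i\kk^{\gamma(i)}$. Let $\pp_F$ be the algebra of all linear endomorphisms that preserve $F$, graded or not, acting on the right. The module structures $A\to\pp_F$ form a closed subscheme $\rep^F(A)\subseteq\rep_\gamma(A)$. Each of its points makes $\pp_F$ an $A$-bimodule. Let $\cY_F$ be the set of points at which the Hochschild cohomology $\HH^2(A,\pp_F)$ vanishes. It is open in $\rep^F(A)$, since the Hochschild complex has fixed finite-dimensional terms and its differentials depend polynomially on the point.

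\begin{lemma}\label{lem:flag-smooth}
The scheme $\rep^F(A)$ is smooth at every point of $\cY_F$. If $F$ is an unobstructed filtration of $V$, then $V\in\cY_F$.
\end{lemma}
\begin{proof}
The first assertion is the usual obstruction calculation. Let $\Lambda'\to\Lambda$ be a surjection of local Artinian $\kk$-algebras with one-dimensional kernel. Let $\rho:A\to\pp_F\otimes\Lambda$ be a deformation of a point of $\cY_F$. Put $S=\bigoplus_i\kk e_i$, and lift $\rho$ to an $S$-bimodule map $\tilde\rho:A\to\pp_F\otimes\Lambda'$ that sends each $e_i$ to the $i$-th projection. Then
\[ (a,b)\longmapsto\tilde\rho(a)\tilde\rho(b)-\tilde\rho(ab) \]
is a normalized $S$-relative Hochschild $2$-cocycle with values in $\pp_F$. Since $S$ is separable, the relative complex computes $\HH^*(A,\pp_F)$. So the cocycle is a coboundary, and correcting $\tilde\rho$ by a $1$-cochain gives an algebra homomorphism lifting $\rho$. This proves smoothness.

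For the second assertion, the bimodule $\pp_F$ has a filtration whose factors are the bimodules $\Hom_\kk(V_a,V_b)$ with $a\leq b$. Each of them satisfies
\[ \HH^2\bigl(A,\Hom_\kk(V_a,V_b)\bigr)=\Ext^2(V_a,V_b)=0. \]
The long exact sequences give $\HH^2(A,\pp_F)=0$.
\end{proof}

\begin{theorem}\label{thm:powers}
Suppose that $A$ has unobstructed filtrations. Let $Z$ be a nonempty, smooth, irreducible, $G_\gamma$-stable open subscheme of $\rep_\gamma(A)$. Then $Z$ contains a module $V$ such that $V^{\oplus m}$ is smooth for every $m\geq1$.
\end{theorem}
\begin{proof}
Up to $G_\gamma$, there are finitely many flags with nonzero factors. By Lemma~\ref{lem:flag-smooth}, the corresponding action maps
\[ u_F:G_\gamma\times\cY_F\longrightarrow\rep_\gamma(A) \]
have smooth sources and are jointly surjective. So for some $F$, a connected component of $u_F^{-1}(Z)$ dominates $Z$. By generic smoothness, the differential of $u_F$ is surjective at some point over $Z$. By equivariance we may take this point to be $(1,V)$, with $V\in\cY_F\cap Z$. Thus
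\begin{equation}\label{eq:tangent-onto}
\operatorname{Lie}G_\gamma\oplus\Tan_V\rep^F(A)\longrightarrow\Tan_V\rep_\gamma(A)
\end{equation}
is surjective.

Give $V^{\oplus m}$ the flag $F^{\oplus m}$. Its bimodule is $\pp_F\otimes\Mat_m(\kk)$, a direct sum of copies of $\pp_F$. Hence $V^{\oplus m}\in\cY_{F^{\oplus m}}$, and the source of $u_{F^{\oplus m}}$ is smooth at $(1,V^{\oplus m})$. By the block argument of Lemma~\ref{lem:blocks}, the differential at this point is \eqref{eq:tangent-onto} tensored with $\Mat_m(\kk)$. It is surjective, so $V^{\oplus m}$ is smooth by Lemma~\ref{lem:submersion}.
\end{proof}

\subsection{Nilpotent obstruction functors}
\begin{lemma}\label{lem:nilpotent}
Let $\Theta:\modu A\to\modu A$ be a left exact functor with $\Theta^r=0$ for some $r$. Suppose that, for all modules $U$ and $V$,
\begin{equation}\label{eq:controls}
\Hom(V,\Theta U)=0\quad\Longrightarrow\quad\Ext^2(U,V)=0.
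\end{equation}
Then $A$ has unobstructed filtrations.
\end{lemma}
\begin{proof}
Put $\cF_a=\{U:\Theta^aU=0\}$. Since $\Theta^a$ is left exact, $\cF_a$ is closed under submodules and extensions. So we have a chain of torsion-free classes
\[ 0=\cF_0\subseteq\cF_1\subseteq\cdots\subseteq\cF_r=\modu A,\qquad\Theta\cF_a\subseteq\cF_{a-1}. \]
Let $V^a$ be the torsion submodule of $V$ for the torsion pair $({}^\perp\cF_a,\cF_a)$. Then $V=V^0\supseteq\cdots\supseteq V^r=0$. The factor $V_a$ is a submodule of $V/V^a$ and a quotient of $V^{a-1}$, so
\[ V_a\in\cF_a\cap{}^\perp\cF_{a-1}. \]
If $a\leq b$, then $\Theta V_a\in\cF_{b-1}$, and hence $\Hom(V_b,\Theta V_a)=0$. Now apply \eqref{eq:controls}.
\end{proof}

Let $A$ have global dimension at most two, and put $\tau_2=D\Ext^2(-,A)$. The algebra is \emph{$\tau_2$-finite} if $\tau_2^r(DA)=0$ for some $r$ \cite{Iya}. Every $2$-representation-finite algebra has this property \cite{Iya,HI}. So does $\kk Q\otimes\kk Q'$ for $Q$ Dynkin and $Q'$ acyclic, because the K\"unneth formula gives $\tau_2(U\otimes U')=\tau U\otimes\tau U'$.

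\begin{proposition}\label{prop:tau2}
A $\tau_2$-finite algebra of global dimension at most two has unobstructed filtrations.
\end{proposition}
\begin{proof}
Since $\Ext^3=0$, the functor $\tau_2$ is left exact. Every module embeds in an injective one, so $\tau_2^r=0$. The functor $\Ext^2(U,-)$ is right exact, whence $\Ext^2(U,V)\simeq V\otimes_A\Ext^2(U,A)$. Dualizing gives
\[ D\Ext^2(U,V)\simeq\Hom(V,\tau_2U). \]
Apply Lemma~\ref{lem:nilpotent} with $\Theta=\tau_2$.
\end{proof}

\begin{proposition}\label{prop:piecewise}
A piecewise hereditary algebra has unobstructed filtrations.
\end{proposition}
\begin{proof}
Identify $D^b(A)$ with $D^b(\mathcal A)$ for a hereditary abelian category $\mathcal A$. Every module is a finite direct sum $\bigoplus_aV_a$ with $V_a\in\mathcal A[a]$. For $a\leq b$, the group $\Ext^2(V_a,V_b)$ is an extension group of degree $b-a+2\geq2$ in $\mathcal A$, so it vanishes. The submodules $\bigoplus_{b>a}V_b$ therefore form an unobstructed filtration.
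\end{proof}

\subsection{Cuts}\label{ss:cuts}
Let $(Q,W)$ be a reduced quiver with potential whose completed Jacobian algebra $J$ is finite-dimensional \cite{DWZ1}. A \emph{cut} is a set $C$ of arrows such that each cycle in $W$ contains exactly one arrow of $C$, counted with multiplicity \cite{HI}. Giving degree one to the arrows of $C$, and degree zero to the others, grades $J$. The \emph{truncated Jacobian algebra} $A=J_0$ is defined by the arrows outside $C$ and the relations $\partial_cW$ with $c\in C$. We make no assumption on its global dimension.

The $A$-bimodule $J_1$ is generated by $C$, with relations $\partial_aW$ for $a\notin C$. As $J$ has no generators or relations in higher degrees, $J_r=J_1^{\otimes_Ar}$ for all $r\geq1$.

\begin{proposition}\label{prop:cut}
The truncated Jacobian algebra $A$ has unobstructed filtrations.
\end{proposition}
\begin{proof}
Put $\Theta=\Hom_A(J_1,-)$. It is left exact, and $\Theta^r=\Hom_A(J_r,-)$ vanishes for large $r$. It remains to check \eqref{eq:controls}.

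The vertices, the arrows outside $C$, and the relations $\partial_cW$ give the first three terms of a projective bimodule resolution of $A$ \cite{BK}. Consequently $\Ext_A^2(U,V)$ is a subspace of the cokernel of the Hessian map
\[ \Gamma:\bigoplus_{a\notin C}\Hom_\kk\bigl(U(ta),V(ha)\bigr)\longrightarrow\bigoplus_{c\in C}\Hom_\kk\bigl(U(hc),V(tc)\bigr), \]
\[ \Gamma(\xi)_c=\sum\lambda\,V(v)\circ\xi_a\circ U(u). \]
Here the sum runs over all ways to write a term of $W$, up to rotation, as $\lambda\,cuav$ with $a$ an arrow and $u,v$ paths.

Under the trace pairing, a linear form on the target is a family of maps $z_c:V(tc)\to U(hc)$. It vanishes on the image of $\Gamma$ exactly when
\[ \sum\lambda\,U(u)\circ z_c\circ V(v)=0\qquad\text{for every }a\notin C, \]
where the sum now runs over the same expressions with $a$ fixed. Since $\partial_aW=\sum\lambda\,vcu$, these equations say that $(z_c)$ defines an $A$-linear map $V\otimes_AJ_1\to U$. Therefore
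\[ D\coker\Gamma\simeq\Hom_A(V\otimes_AJ_1,U)\simeq\Hom_A(V,\Theta U). \]
This proves \eqref{eq:controls}, and Lemma~\ref{lem:nilpotent} applies.
\end{proof}

\section{Saturation}\label{sec:saturation}

\subsection{The generic pairing}
By Propositions~\ref{prop:tau2}--\ref{prop:cut}, the next theorem and its two corollaries apply to all the algebras in Theorem A.

\begin{theorem}\label{thm:saturation}
Suppose that $A$ has unobstructed filtrations. Then every pair $(\delta,\etc)$ is saturated and satisfies \eqref{eq:pairing}. Moreover,
\[ \rank(m\delta,m\etc)=m\rank(\delta,\etc)\qquad(m\geq1). \]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:image}, the general images form an open subscheme $Z$ of the kind required in Theorem~\ref{thm:powers}. So some general image $V$ has $V^{\oplus m}$ smooth for every $m$. Theorem~\ref{thm:criterion} gives the rank formula and $\hom(m\delta,m\etc)=m^2\hom(\delta,\etc)$. Lemma~\ref{lem:diagonal} gives the remaining assertions.
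\end{proof}

\subsection{Presentations of maximal rank}
\begin{corollary}\label{cor:additive}
If $A$ has unobstructed filtrations, then \eqref{eq:additive} holds for all projective modules $P_1,P_0$ and all $m\geq1$.
\end{corollary}
\begin{proof}
Let $\delta$ be the multiplicity vector of $P_0$ minus that of $P_1$, and let $\etc=(1,\ldots,1)$. Then $N=DA$, so $\hom(m\delta,\etc)$ is the dimension of a general cokernel of weight $m\delta$. That is,
\[ \hom(m\delta,\etc)=m\dim P_0-r(P_1^{\oplus m},P_0^{\oplus m}). \]
The left side equals $m\hom(\delta,\etc)$ by Theorem~\ref{thm:saturation}.
\end{proof}

Bobi\'nski and Schr\"oer derive two consequences of \eqref{eq:additive} in \cite[Section 1.4]{BS}. A direct sum of copies of a $\tau$-regular module is again $\tau$-regular. Also, each $\tau$-regular module has projective dimension at most one over some factor algebra of $A$. Both statements therefore hold for the algebras in Theorem A.

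\begin{example}\label{ex:kronecker}
Let $A$ be the tensor product of two Kronecker algebras, with arrows $x,y$ and $x',y'$ from $1$ to $2$. It has global dimension two. After a base change, a general map
\[ (P_{21}\oplus P_{12})^{\oplus m}\longrightarrow P_{11}^{\oplus m} \]
imposes the relations $v\cdot y=(Bv)\cdot x$ and $v\cdot y'=(B'v)\cdot x'$ for $v\in\kk^m$, with general matrices $B,B'$. There are two ways to rewrite $v\cdot yy'$, and they give $(B'Bv)\cdot xx'$ and $(BB'v)\cdot xx'$. So the cokernel at the vertex $22$ is $\coker(BB'-B'B)$. It has dimension one for $m=1$ and is zero for $m=2$. At the other vertices the cokernel has dimension $m$. Hence \eqref{eq:additive} fails.
\end{example}

\subsection{Semi-invariants}
Let $Z$ be an irreducible component of $\rep_\alpha(A)$, with its reduced structure. A regular function $s$ on $Z$ is a \emph{semi-invariant of weight $\theta$} if
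\[ s(g^{-1}N)=\prod_i\det(g_i)^{\theta(i)}s(N)\qquad(g\in G_\alpha). \]
If $\pair{\theta}{\alpha}=0$ and $d\in\PHom(\theta)$, then $\Hom(d,N)$ is a square matrix. Its determinant is a semi-invariant $c^d$ of weight $\theta$, as in \cite{DW}.

\begin{corollary}\label{cor:semi}
Suppose that $A$ has unobstructed filtrations, and let $Z$ be a $\tau$-regular or $\tau^-$-regular component. Let $\theta$ be an integral vector. If $Z$ has a nonzero semi-invariant of weight $n\theta$ for some $n\geq1$, then $c^d$ is nonzero on $Z$ for some $d\in\PHom(\theta)$.
\end{corollary}
\begin{proof}
By King's criterion \cite{King}, a general module $N$ in $Z$ satisfies $\pair{\theta}{\dv N}=0$, and $\pair{\theta}{\dv L}\leq0$ for every $L\subseteq N$. Thus $f_N(\theta)=0$ and $\fc_N(-\theta)=0$.

If $Z$ is $\tau^-$-regular, then $N$ is a general kernel. By \eqref{eq:pairing}, $\Hom(\coker d,N)=0$ for a general $d\in\PHom(\theta)$. So the square matrix $\Hom(d,N)$ is injective.

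If $Z$ is $\tau$-regular, then $N$ is a general cokernel. By \eqref{eq:pairing}, $\Hom(N,\dc)$ is injective for a general $\dc\in\IHom(-\theta)$. Write $\dc=\nu d$ with $d\in\PHom(\theta)$, where $\nu$ is the Nakayama functor. Then $\Hom(N,\dc)$ is the transpose of $\Hom(d,N)$. In both cases $c^d(N)\neq0$.
\end{proof}

\subsection{Jacobian algebras}
Jacobian algebras themselves need not have unobstructed filtrations. For the oriented triangle with its cubic potential, the nonzero groups $\Ext^2$ between simple modules form a cycle. So the sum of the three simples has no such filtration. We obtain the following partial result.

\begin{corollary}\label{cor:jacobian}
Let $J$, $C$, and $A$ be as in Section~\ref{ss:cuts}. If the general images for $(\delta,\etc)$ over $J$ are annihilated by $C$, then $(\delta,\etc)$ is saturated over $J$. If $(Q,W)$ is nondegenerate, then every pair obtained from $(\delta,\etc)$ by mutations is also saturated. All these pairs satisfy \eqref{eq:pairing}.
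\end{corollary}
\begin{proof}
The assignments $d\mapsto d\otimes_JA$ and $\dc\mapsto\Hom_J(A,\dc)$ are linear surjections from the presentation spaces over $J$ to those over $A$. They replace $M$ by $M\otimes_JA$ and $N$ by $\Hom_J(A,N)$. The maps between these two modules are the maps $M\to N$ whose image is annihilated by $C$. Hence $\hom_A\leq\hom_J$ for every pair of weights.

By hypothesis and density, equality holds at $(\delta,\etc)$. So Proposition~\ref{prop:cut} and Theorem~\ref{thm:saturation} give
\[ \hom_J(a\delta,b\etc)\geq\hom_A(a\delta,b\etc)=ab\,\hom_A(\delta,\etc)=ab\,\hom_J(\delta,\etc). \]
Together with \eqref{eq:subadditive}, this proves saturation.

Mutation preserves general representations \cite[Theorem 1.10]{GLFS}, and it acts on weights and coweights by positively homogeneous maps. By \cite[Proposition 6.1]{DWZ2}, in the form \cite[Lemma 2.6]{FeiRank}, mutation at $k$ changes $\hom(\delta,\etc)$ by
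\[ \delta_-(k)\,\etc_-(k)-\delta_+(k)\,\etc_+(k). \]
This expression is homogeneous in each argument, so mutation preserves saturation. Lemma~\ref{lem:diagonal} gives \eqref{eq:pairing}.
\end{proof}

For example, suppose that a general $A$-module $\overline M$ of weight $\delta$ satisfies $\overline M\otimes_AJ_1=0$. Then the hypothesis holds for every $\etc$. Indeed, $MJ_{\geq1}/MJ_{\geq2}$ is a quotient of $\overline M\otimes_AJ_1$, so $MJ_{\geq1}=0$ by nilpotence.

\section{Extremal ranks}\label{sec:extremal}

\subsection{Cluster-tilting objects}
Let $Q$ be an acyclic quiver and $\cC$ its cluster category \cite{BMRRT}. A mutation sequence takes $\kk Q[1]$ to a cluster-tilting object $T$. We use the following facts.
\begin{enumerate}
\item The mutation of the representation attached to $X\in\cC$ has underlying module $\Ext^1_\cC(T,X)$ \cite[Section 4]{Pla11}. The functor $\Ext^1_\cC(T,-)$ to modules over the mutated Jacobian algebra is full \cite{BMR}.
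\item General representations of a mutated weight are the mutations of general representations of the original weight \cite[Theorem 1.10]{GLFS}; see also \cite{Pla13}.
\item Every rigid object is a summand of a cluster-tilting object, and the mutation graph of basic cluster-tilting objects is connected \cite{BMRRT}.
\item The indices of the indecomposable summands of a basic cluster-tilting object, with respect to any cluster-tilting object $\overline T$, form a basis of $K_0(\add\overline T)$ \cite{DK}.
\end{enumerate}

The objects in the next lemma are the two Bongartz completions; compare \cite{Jasso}. They need not be basic.

\begin{lemma}\label{lem:completion}
Let $R$ be rigid, let $T$ be cluster-tilting, and put $\cZ=\{X:\Ext^1(R,X)=0\}$. There are cluster-tilting objects $T^+$ and $T^-$, both containing $R$, such that on $\cZ$ the functor $\Ext^1(T^+,-)$ is a quotient of $\Ext^1(T,-)$, and $\Ext^1(T^-,-)$ is a subfunctor of $\Ext^1(T,-)$.
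\end{lemma}
\begin{proof}
Complete a left $\add R[1]$-approximation of $T$ to a triangle
\[ R'\longrightarrow U\longrightarrow T\longrightarrow R'[1], \]
and put $T^+=U\oplus R$. For $X\in\cZ$ we have $\Ext^1(R',X)=0$, so
\begin{equation}\label{eq:quotient-functor}
\Ext^1(T,X)\longrightarrow\Ext^1(U,X)=\Ext^1(T^+,X)
\end{equation}
is surjective. For $X=R$ this map is also zero, by the approximation property. Hence $\Ext^1(U,R)=0$, and $U\in\cZ$ by the $2$-Calabi--Yau property.

Since $T$ is rigid, $\Ext^1(T,R')\to\Ext^1(T,U)$ is surjective. Its composite with \eqref{eq:quotient-functor} for $X=U$ is surjective and factors through $\Ext^1(U,R')=0$. So $\Ext^1(U,U)=0$, and $T^+$ is rigid.

Complete $T^+$ to a cluster-tilting object $\overline T$. We may choose the approximation separately on each indecomposable summand of $T$. The triangle then shows that the indices of these summands lie in the span of the summands of $T^+$. By (4), $\add T^+=\add\overline T$.

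Dually, a right $\add R[-1]$-approximation gives a triangle $R''[-1]\to T\to U'\to R''$, and $T^-=U'\oplus R$ is cluster-tilting. For $X\in\cZ$, the map $\Ext^1(U',X)\to\Ext^1(T,X)$ is injective because $\Ext^1(R'',X)=0$.
\end{proof}

\subsection{The counterexample}
Let $Q$ be the quiver
\[ 1\xrightarrow{\ (3)\ }2\longleftarrow0\longrightarrow4\xleftarrow{\ (2)\ }3, \]
where the labels in parentheses count parallel arrows. Order the vertices as $0,1,2,3,4$, and put
\[ \delta=(0,1,-1,1,-1),\qquad\epsilon=(0,5,-11,0,0). \]
The general representations $M$ and $N$ of these weights are the general representations of dimension vectors $(0,1,2,1,1)$ and $(0,5,4,0,0)$.

\begin{theorem}\label{thm:extremal}
After any sequence of mutations, a general homomorphism between the general representations of the two mutated weights is nonzero, not injective, and not surjective.
\end{theorem}
\begin{proof}
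First consider sequences that avoid the vertex $0$. Both representations vanish at $0$. So these mutations act on them as reflection functors of the two Kronecker subquivers.

On $\{1,2\}$, put $\alpha=(1,2)$ and $\beta=(5,4)$, and let $\chi$ be the Euler form. Then
\[ \chi(\alpha,\alpha)=-1,\quad\chi(\beta,\beta)=-19,\quad\chi(\beta-\alpha,\beta-\alpha)=-4,\quad\chi(\alpha,\beta)=1. \]
Thus $\alpha$, $\beta$, and $\beta-\alpha$ are positive imaginary roots. The general representations of dimensions $\alpha$ and $\beta$ are indecomposable \cite{Kac}. So is the general representation of dimension $(1,1)$ on $\{3,4\}$. Reflection functors therefore act on all three dimension vectors by simple reflections. These reflections preserve the Euler form, computed for the current orientation, and they preserve the set of positive imaginary roots.

Hence the mutated representations $M'$ and $N'$ have three properties:
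\begin{enumerate}
\item[(a)] $\Hom(M',N')\neq0$, because the Euler form on $\{1,2\}$ is still $1$;
\item[(b)] no map $M'\to N'$ is surjective, because $\dv N'-\dv M'$ is a positive root on $\{1,2\}$;
\item[(c)] no map $M'\to N'$ is injective, because on $\{3,4\}$ the module $M'$ is nonzero and $N'$ is zero.
\end{enumerate}

Put $R=P_0[1]$. The basic cluster-tilting objects containing $R$ correspond to the support tilting modules of $Q\setminus\{0\}$, compatibly with mutation \cite{AIR}. By (3) for that quiver, each of them is reached by a sequence that avoids $0$. So (a)--(c) hold at every such object.

Now take an arbitrary mutation sequence, ending at $T$. By (2), we may choose general $M$ and $N$ whose mutations realize the general rank at $T$. Regard $M$ and $N$ as objects of $\cC$. They lie in $\cZ$, because they vanish at $0$. Let $T^\pm$ be given by Lemma~\ref{lem:completion}. By (1), every homomorphism between the mutated modules at $T$ has the form $\Ext^1(T,f)$ with $f\in\cC(M,N)$. The same holds at $T^+$ and at $T^-$.

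If the general rank at $T$ is zero, then $\Ext^1(T,f)=0$ for every $f$. Hence $\Ext^1(T^+,f)=0$ for every $f$, contrary to (a). If some $\Ext^1(T,f)$ is surjective, then so is $\Ext^1(T^+,f)$, contrary to (b). If some $\Ext^1(T,f)$ is injective, then so is $\Ext^1(T^-,f)$, contrary to (c).
\end{proof}

\begin{remark}
The proof covers every cluster-tilting object of $\cC$. So the conjecture remains false if Auslander--Reiten translations are allowed along with mutations. The generic pairing does hold for this pair, since $Q$ is acyclic.
\end{remark}

\section{Further directions}\label{sec:outlook}

\subsection{Jacobian algebras}
By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:diagonal}, a positive answer to the next problem would prove the generic pairing for all Jacobi-finite potentials. It would also prove that their general ranks are homogeneous.

\begin{problem}
Let $V$ be a general image over a finite-dimensional Jacobian algebra. Is $V^{\oplus m}$ smooth for every $m$?
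\end{problem}

\subsection{Other components}
Theorem~\ref{thm:powers} applies to every generically reduced component. Corollary~\ref{cor:semi} is limited to the components that come from presentations.

\begin{problem}
Let $A$ be $\tau_2$-finite of global dimension at most two. Is the semigroup of weights of semi-invariants saturated on every irreducible component of $\rep_\alpha(A)$?
\end{problem}

\begin{thebibliography}{BMRRT06}

\bibitem[AIR14]{AIR}
T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[Ami09]{Ami}
C.~Amiot, \emph{Cluster categories for algebras of global dimension $2$ and quivers with potential}, Ann. Inst. Fourier (Grenoble) \textbf{59} (2009), 2525--2590.

\bibitem[BS26]{BS}
G.~Bobi\'nski and J.~Schr\"oer, \emph{On the additivity of projective presentations of maximal rank}, preprint, 2026. arXiv:2605.13029.

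\bibitem[BMRRT06]{BMRRT}
A.~B.~Buan, B.~R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem[BMR07]{BMR}
A.~B.~Buan, B.~R.~Marsh and I.~Reiten, \emph{Cluster-tilted algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 323--332.

\bibitem[BK99]{BK}
M.~C.~R.~Butler and A.~D.~King, \emph{Minimal resolutions of algebras}, J. Algebra \textbf{212} (1999), 323--362.

\bibitem[CB96]{CB}
W.~Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1909--1919.

\bibitem[DK08]{DK}
R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in $2$-Calabi--Yau categories}, Int. Math. Res. Not. IMRN (2008), Art.~ID rnn029.

\bibitem[DF15]{DF}
H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

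\bibitem[DW00]{DW}
H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem[DWZ08]{DWZ1}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. (N.S.) \textbf{14} (2008), 59--119.

\bibitem[DWZ10]{DWZ2}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[DLP85]{DLP}
J.-M.~Dr\'ezet and J.~Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb P_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.

\bibitem[Fei23]{FeiTrop}
J.~Fei, \emph{Tropical $F$-polynomials and general presentations}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 2079--2120. arXiv:1911.10513.

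\bibitem[Fei25]{FeiRank}
J.~Fei, \emph{On the general ranks of QP representations}, Algebr. Represent. Theory \textbf{28} (2025), 47--79. arXiv:2303.10591.

\bibitem[Gab75]{Gab}
P.~Gabriel, \emph{Finite representation type is open}, Representations of Algebras (Ottawa, 1974), Lecture Notes in Math. \textbf{488}, Springer, 1975, 132--155.

\bibitem[GLFS20]{GLFS}
C.~Gei\ss, D.~Labardini-Fragoso and J.~Schr\"oer, \emph{Generic Caldero--Chapoton functions with coefficients and applications to surface cluster algebras}, preprint, 2020. arXiv:2007.05483.

\bibitem[HI11]{HI}
M.~Herschend and O.~Iyama, \emph{Selfinjective quivers with potential and $2$-representation-finite algebras}, Compos. Math. \textbf{147} (2011), 1885--1920.

\bibitem[Iya11]{Iya}
O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. \textbf{226} (2011), 1--61.

\bibitem[Jas15]{Jasso}
G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. IMRN (2015), no.~16, 7190--7237.

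\bibitem[Kac80]{Kac}
V.~G.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem[Kin94]{King}
A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem[Pla11]{Pla11}
P.-G.~Plamondon, \emph{Cluster algebras via cluster categories with infinite-dimensional morphism spaces}, Compos. Math. \textbf{147} (2011), 1921--1954.

\bibitem[Pla13]{Pla13}
P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. IMRN (2013), no.~10, 2368--2420.

\bibitem[PY23]{PY}
P.-G.~Plamondon and T.~Yurikusa, \emph{Tame algebras have dense $g$-vector fans}, with an appendix by B.~Keller, Int. Math. Res. Not. IMRN (2023), no.~4, 2701--2747.

\bibitem[Sch92]{Sch}
A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

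\end{thebibliography}
\end{document}
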